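# Random Iteration of Cylinder Maps and Diffusive Behavior through All Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random compositions of the cylinder maps
$$f_\omega(\theta,r)=\big(\theta+r+\varepsilon u_\omega(\theta,r),\ r+\varepsilon v_\omega(\theta,r)\big)+\text{higher order terms}.$$
Castejón, Guardia and Kaloshin stated a diffusion limit for $r_n$, $n\sim\varepsilon^{-2}$, when the $v_\omega$ are trigonometric polynomials and the resonances are non-degenerate. We prove a functional limit theorem for finitely smooth $v_\omega$, with neither assumption. Every rational number may then be a resonance and a pole of the drift. Depending on its residue, a resonance is crossed, is never reached, or absorbs the process. The assumption that the maps have no common periodic orbits cannot be dropped in general. We remove it for exact area-preserving maps and initial distributions with a density.

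## 1. Introduction

### 1.1 Motivation: Arnold diffusion

Arnold [A] showed that the actions of a nearly integrable Hamiltonian system can change by an amount independent of the size of the perturbation. Chirikov [Ch] argued that they evolve like a random process. Near a normally hyperbolic invariant lamination, the dynamics reduces to a skew product of nearly integrable cylinder maps over a shift [KZZ]. This leads to the study of random compositions of such maps.

### 1.2 Random iteration of cylinder maps

The model is due to Castejón and Kaloshin [CK] and to Castejón, Guardia and Kaloshin [CGK]. The main theorem of [CGK] concerns two maps and the distribution of the action at one time. Besides zero average [H0] and positive variance [H1], it assumes that:

- the $v_\omega$ are trigonometric polynomials [H2];
- the maps have no common fixed or periodic points [H3], [H4];
- the resonant potentials are non-degenerate [H5].

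That paper treats the non-resonant region and refers to a companion paper for the resonant zones. It suggests that [H2] is redundant. Citing experiments of Moeckel, it also suggests that [H3] and [H4] can be weakened. We address both suggestions.

Other diffusion limits cover different situations. Freidlin and Wentzell [FW] allow dense resonances, but the mean perturbation vanishes at every angle, so no pendulum zones form. Clark and Maes [CM] treat one randomly kicked pendulum. Guardia, Kaloshin, Martín and Roldan [GKMR] study a skew product from the three-body problem in which the frequency depends on the symbols, and use decay of correlations.

### 1.3 Diffusion processes and their generators

Let $\sigma^2>0$ be continuous on an open interval, and let $s>0$ and $1/s$ be locally integrable there. We write $Lf=g$ if
$$f'=s\varphi,\qquad \tfrac12\sigma^2s\,\varphi'=g, \tag{1.1}$$
with $f$ and $\varphi$ locally absolutely continuous. For smooth $s$ this is $Lf=\frac12\sigma^2f''+bf'$, where $s'/s=-2b/\sigma^2$.

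Let $S'=s$, and let $W$ be a Brownian motion started at $S(R_0)$. The *diffusion with variance $\sigma^2$ and scale density $s$* is
$$R_t=S^{-1}(W_{T_t}),\qquad t=\int_0^{T_t}(\sigma s)^{-2}\big(S^{-1}(W_{t'})\big)\,dt'. \tag{1.2}$$
It is stopped if it reaches an endpoint of the interval.

## 2. The model and statement of the main result

Let $\omega_0,\omega_1,\dots$ be independent and identically distributed, with values in any measurable space. Let $u_\omega,v_\omega,w_\omega$ be functions on $\mathbb T\times\mathbb R$, measurable in $\omega$, with
$$\|u_\omega\|_{C^4}+\|w_\omega\|_{C^4}+\max_{i\le120}\|\partial_\theta^iv_\omega\|_{C^4}\le C_0 .$$
Put $a=1/40$. A *random orbit* is a sequence $z_n=(\theta_n,r_n)$, adapted to a filtration $(\mathcal F_n)$, such that
$$\begin{aligned}\theta_{n+1}&=\theta_n+r_n+\varepsilon u_{\omega_n}(z_n)+O(\varepsilon^{1+a}),\\ r_{n+1}&=r_n+\varepsilon v_{\omega_n}(z_n)+\varepsilon^2w_{\omega_n}(z_n)+O(\varepsilon^{2+a}).\end{aligned} \tag{2.1}$$
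Here $\omega_n$ is $\mathcal F_{n+1}$-measurable and independent of $\mathcal F_n$. The remainders are arbitrary, with constants at most $C_0$. Appendix B treats remainders that depend on future symbols.

A bar denotes the mean in $\omega$, and $\langle g\rangle$ the mean in $\theta$. The Fourier coefficients of $g$ are $g_k(r)$. For $c=p/q$ in lowest terms put $[g]_c(\theta)=\frac1q\sum_{i<q}g(\theta+i/q,c)$. Define
$$A=\overline{(v-\bar v)^2},\qquad \sigma^2=\langle A\rangle,\qquad D=\partial_\theta\bar u-\partial_\theta\bar v+\partial_r\bar v .$$
We keep the labels of [CGK] for the hypotheses.

- **[H0]** (*zero average*) $\langle\bar v\rangle\equiv0$.
- **[H1]** (*positive variance*) $\inf\sigma^2>0$.
- **[H4] at $c$** (*no common periodic orbits*) $[\bar v]_c$ and $[A]_c$ have no common zero.

Hypothesis [H3] is the case $q=1$ of [H4]. By [H1], hypothesis [H4] holds automatically for all large $q$.

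The drift found in [CGK] can be written as
$$b(r)=\langle\bar w+\bar v\,\partial_\theta\bar u\rangle-\sum_{k\ne0}\frac{\bar v_kD_{-k}}{1-e^{2\pi ikr}} . \tag{2.2}$$
Let $V_c$ be the primitive of $-[\bar v]_c$ with zero mean. The residue of $2b/\sigma^2$ at $c$ is
$$\alpha_c=-2\langle V_c\,D(\cdot,c)\rangle/\sigma^2(c)=O(q^{-100}).$$
On a bounded interval $J$ define, up to a constant factor,
$$s(r)=e^{-\int^r\beta}\prod_c|r-c|^{-\alpha_c},\qquad \beta=\frac{2b}{\sigma^2}-\sum_c\frac{\alpha_c}{r-c}, \tag{2.3}$$
where $c$ runs over the rationals within distance $1$ of $J$. By Lemma A.1, $\beta$ is bounded.

We call $c$ a *barrier* if $\alpha_c\ge1$, a *trap* if $\alpha_c\le-1$, and *regular* otherwise. The set $\mathcal S$ of barriers and traps has bounded denominators. Off $\mathcal S$, both $s$ and $1/s$ are locally integrable.

**Theorem 2.1.** *Assume [H0], [H1], and [H4] at the regular rationals. Consider random orbits for which $r_0$ converges in law, as $\varepsilon\to0$, to a variable $R_0$ that is almost surely not a barrier. Then the process $r_{\lfloor t/\varepsilon^2\rfloor}$ converges in law, locally uniformly in $t$, to the following process $R$.*

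*If $R_0$ is a trap, $R$ is constant. Otherwise $R$ is the diffusion (1.2), with $s$ given by (2.3), on the component of $\mathbb R\setminus\mathcal S$ containing $R_0$. It does not explode, never reaches a barrier, and stays forever at any trap it reaches.*

**Remarks.**

- Hypotheses [H2] and [H5] are not used. The potentials $V_c$ may have arbitrary critical sets.
- If all $\alpha_c$ vanish, then $dR=b\,dt+\sigma\,dW$, which is the limit stated in [CGK]. Hypotheses [H0]–[H5] do not restrict $u$, so they do not force $\alpha_c=0$. In general the drift is not even locally integrable, and that statement has to be replaced by the one above.
- For example, take $v_\omega=\cos2\pi\theta+\cos2\pi(\theta+\omega)$, $u_\omega=\lambda v_\omega$ and $w=0$, with $\omega$ uniform on $\{0,\frac13,\frac23\}$. Then $A\equiv\frac12$ and $b=(1-\lambda)\frac\pi2\cot\pi r$. The integers are barriers for $\lambda\le\frac12$ and traps for $\lambda\ge\frac32$.
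- Uniformity in [H1] serves only to exclude explosion. The rest of the proof is local and needs only $\sigma^2>0$.

For conservative maps, [H4] can be traded for a density of the initial point.

**Theorem 2.2.** *Assume [H1]. Let $z_{n+1}=f_{\omega_n}(z_n)$, where the $f_\omega$ are exact area-preserving diffeomorphisms of the form (2.1). Let $z_0$ have a fixed absolutely continuous law. Then $r_{\lfloor t/\varepsilon^2\rfloor}$ converges in law to the diffusion with generator $\frac12(\sigma^2f')'$.*

In particular, the vertical central limit theorem holds for any two distinct standard maps with smooth kicks of zero mean, when $z_0$ has a density. This includes the pair $\cos2\pi\theta$, $\sin2\pi\theta$ of [CGK], which violates [H4] at $c=\frac12$.

In general [H4] cannot be omitted. Nor is it enough to require different linearizations at common fixed points.

**Proposition 2.3.** *There are two $C^\infty$ maps satisfying [H0] and [H1], with $\alpha_0=0$ and with different linearizations at the common fixed point $(0,0)$, that have the following property. The conclusion of Theorem 2.1 fails for every law of $R_0$ supported close enough to $0$.*

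We do not optimize the number of derivatives. We do not treat a start exactly at a barrier, or Theorem 2.2 for a single initial point when [H4] fails.

## 3. Strategy of the proof

### 3.1 Cell decomposition

Put $\delta=\sqrt\varepsilon$ and $K=\lfloor\varepsilon^{-1/120}\rfloor$, so that $\delta\le K^{-60}$. Let $\mathcal R$ be the set of rationals with denominator at most $K$. Its gaps have length between $K^{-2}$ and $K^{-1}$. Put
$$\ell(r)=\max\big(\delta,\tfrac1{10}\operatorname{dist}(r,\mathcal R)\big).$$

For $c=p/q\in\mathcal R$ write $x=r-c$ and $\rho=x/\delta$. The *cell* $U_c$ extends from $c$ two thirds of the way to each neighbor in $\mathcal R$. The larger interval $U_c^+$ extends three quarters of the way, so $|x|\le3\operatorname{dist}(r,\mathcal R)$ on it. Fix a partition of unity $\chi_c$, supported in the cells, with $|\chi_c^{(i)}|\le C|x|^{-i}$ for $i\le 2$.

If we replace $u,v,w$ by their Fourier sums over $|k|\le K/2$, then (2.1) holds with remainders $O(\varepsilon K^{-3})$ and $O(\varepsilon^2K^{-3})$. **In Sections 4, 5.1 and 5.3, the symbols $u,v,w,A,D,\sigma,b,V_c,\alpha_c$ refer to this truncated system.** They converge to the original quantities as $\varepsilon\to0$.

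Let $\hat s$ be the function (2.3) of the truncated system. Let $s_\varepsilon$ be obtained from $\hat s$ by replacing each $|r-c|$ with $\max(|r-c|,\delta)$.

### 3.2 Occupation measures

Until Section 5.4, fix a compact interval $J$ disjoint from $\mathcal S$ on which [H4] holds. Fix a slightly larger interval $J'$ with the same properties. We consider only cells with $U_c^+\subset J'$. By Lemma A.1 there is $\alpha^*<1$ such that, on $J'$,
$$s_\varepsilon^{\pm1}\le C\ell^{-\alpha^*},\qquad |s_\varepsilon'|\le Cs_\varepsilon/\ell,\qquad s_\varepsilon^{\pm1}\to s^{\pm1}\ \text{in }L^1. \tag{3.1}$$

Take any sequence $\varepsilon\to0$, any random orbits starting in $J$, and any bounded stopping times $\tau$ not exceeding the exit time from $J$. Define
$$\mu(F)=\varepsilon^2\,\mathbb E\sum_{n<\tau}F(z_n),\qquad M(r)=\frac{s_\varepsilon(r)}{\ell(r)}\,\mu\{|r'-r|\le\ell(r)\},\qquad M=1+\sup_{J'}M(r).$$
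Covering by the windows in this definition gives
$$\mu\big(s_\varepsilon\mathbf 1\{r\in U_c^+,\ |x|\le t\}\big)\le CMt\qquad(t\ge\delta). \tag{3.2}$$
Let $\nu_c$ be the measure $\frac{s_\varepsilon(c)}{\delta M}\mu$, written in the coordinates $(\theta,\rho)$. Then $\nu_c\{|\rho|\le N\}\le C_N$, uniformly in $c$.

### 3.3 Plan of the rest of the paper

All errors are first measured in units of $M$, and $M$ is shown to be bounded afterwards.

Section 4 constructs an approximate first integral in each cell. It uses the device of Dunnett, Laing and Taylor [DLT], which cancels a small divisor by a vanishing factor. Section 5.1 applies perturbed test functions [PSV] outside a thin core around each resonance.

Section 5.2 contains the main estimate. After smoothing, $\nu_c$ has Fisher information $O(q^4)$, so the errors from all the cores can be summed. The proof combines a commutator computation in the style of DiPerna and Lions [DL] with the logarithmic gradient estimate of Bogachev and Röckner [BR]. The smoothing kernel is tilted, in the spirit of hypocoercivity [V].

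Sections 5.3 and 5.4 prove Theorem 2.1. Section 6 proves Theorem 2.2 and Proposition 2.3.

## 4. The normal form

Fix $c=p/q\in\mathcal R$. For a trigonometric polynomial $g$ of degree at most $K$, put
$$Y_g=\sum_{k\neq0}t_k(r)g_k(r)e^{2\pi ik\theta},\qquad t_k=\frac{x}{1-e^{2\pi ikr}} .$$
Then
$$Y_g(\theta,r)-Y_g(\theta+r,r)=x\,(g-\langle g\rangle). \tag{4.1}$$
Define $\Psi=Y_{\bar v}$, $G=\frac12x^2+\varepsilon\Psi$ and
$$B_\omega=\tfrac12v_\omega^2+xw_\omega+\Psi_\theta(\theta+r,r)\,u_\omega+\Psi_r(\theta+r,r)\,v_\omega,\qquad B=\overline{B_\omega}.$$
The functions $A$ and $B$ have degree at most $K$.

**Lemma 4.1.** *The following hold on $\mathbb T\times U_c^+$, with constants independent of $c$.*

1. *$\|\Psi\|_{C^i}\le CK^{2i}$ for $i\le2$, $|B_\omega|\le CK^2$, and $|\Psi|(1+|B|)\le C(q^{-40}+K^4|x|)$.*
2. *For $g=A$ and $g=B$, $\|Y_g\|_{C^1}\le CK^5$ and $|Y_g(\cdot,c)|\le Cq^{-40}$.*
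3. *Let $\gamma=K^{-3}$ for $|x|\ge\delta$ and $\gamma=q^{-40}K^{-3}$ for $|x|<\delta$. Then*
$$G(z_{n+1})-G(z_n)=\varepsilon x(v_{\omega_n}-\bar v)+\varepsilon^2B_{\omega_n}+O(\varepsilon^2\gamma).$$
4. *$\Psi(\cdot,c)=V_c$ and $\langle B\rangle=\frac12\sigma^2+xb$. At $r=c$ the latter equals $\frac12\sigma^2(1+\alpha_c)$.*
5. *$[B]_c=\frac12[A]_c$ at the critical points of $V_c$.*

*Proof.* We have $|1-e^{2\pi ikr}|\ge4|k|\operatorname{dist}(r,\mathbb Z/k)$. If $q\nmid k$, this distance is at least $\max(K^{-2}/4,|x|/3)$. If $q\mid k$, then $|kx|\le\frac34$ and $t_k$ is analytic across $c$. In both cases
$$|t_k^{(i)}|\le CK^{2i}/|k|\quad(i\le2),\qquad |t_k'(c)|\le Cq.$$
Also $t_k(c)=-1/(2\pi ik)$ if $q\mid k$, and $t_k(c)=0$ otherwise.

It follows that $\Psi(\cdot,c)=V_c=O(q^{-100})$, $|\Psi_\theta|\le C$ and $\|B\|_{C^1}\le CK^4$. The function $Z=\Psi_r(\cdot,c)$ has $C^{100}$ norm $O(q)$, and
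$$B(\cdot,c)=\tfrac12\overline{v^2}+V_c'\,\bar u+Z(\cdot+c)\,\bar v .$$
Hence $|B(\cdot,c)|\le Cq$ and $[B]_c-\langle B(\cdot,c)\rangle=O(q^{-40})$, and similarly for $A$. This proves 1 and 2.

For 3, expand $G(z_{n+1})$ about $(\theta_n+r_n,r_n)$ and use (4.1). The error is
$$O\big(\varepsilon^2K^{-3}(|x|+|\Psi_\theta|)+\varepsilon^3K^4\big).$$
For $|x|<\delta$ we have $|x|+|\Psi_\theta|\le C(q^{-100}+K^4\delta)\le Cq^{-40}$.

For 4, let $\Psi^+(\theta,r)=\Psi(\theta+r,r)=\Psi-x\bar v$. The last two terms of $B$ add up to $\Psi^+_\theta(\bar u-\bar v)+\Psi^+_r\bar v$. From $\langle(\Psi^+)^2\rangle=\langle\Psi^2\rangle$ we get $\langle\Psi^+\bar v\rangle=-\frac x2\langle\bar v^2\rangle$. Differentiating this in $r$ and integrating by parts in $\theta$ gives
$$\langle B\rangle=\tfrac12\sigma^2+x\langle\bar w-\bar v\bar v_r\rangle-\langle\Psi^+D\rangle=\tfrac12\sigma^2+x\langle\bar w+\bar v\bar u_\theta\rangle-\langle\Psi D\rangle .$$

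For 5, differentiate (4.1) at $r=c$ to get $Z-Z(\cdot+c)=\bar v+V_c'$. Where $V_c'=0$, this gives $B=\frac12A+\frac12\big(Z^2-Z(\cdot+c)^2\big)$. The last term vanishes under $[\,\cdot\,]_c$. ∎

## 5. Analysis of the martingale problem in the zones of each type

### 5.1 A cell without its core

**Lemma 5.1.** *Let $\kappa\ge K^{-12}$ and $\|V_c\|_\infty\le\kappa^2/100$. Let $f\in C^{2,1}$, with $f'$ supported in $U_c\cap\{|x|\ge\kappa\delta\}$ and $|f^{(i)}|\le Cs_\varepsilon|x|^{1-i}$ for $i=1,2,3$. Then*
$$\Big|\mathbb E[f(r_\tau)-f(r_0)]-\mu\big(\tfrac12\sigma^2f''+bf'\big)\Big|\le CM\Big(q^{-40}(\kappa^{-1}+\kappa^{-3})+K^{-3}\log K\Big).$$

*Proof.* The two sides of $c$ are treated separately, so let $f'$ be supported in $x>0$. Write $f=h(x^2/2)$ there, with $h$ constant on $(-\infty,\kappa^2\varepsilon/2]$. Then $|h^{(i)}|\le Cs_\varepsilon x^{1-2i}$.

For $x\ge\kappa\delta/2$ we have $\varepsilon|\Psi|\le\varepsilon(\|V_c\|_\infty+CK^2x)\le x^2/20$. So the same bounds hold for $h^{(i)}(G)$. The function $F=h(G)$ is constant for $0<x\le\frac34\kappa\delta$ and near the outer end of $U_c^+$. Extend it by these constants.

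Call a term *negligible* if it is supported in $U_c^+\cap\{x\ge\kappa\delta/2\}$ and bounded by
$$Cs_\varepsilon\big(q^{-40}\varepsilon x^{-3}+K^{-3}/\max(x,\delta)\big).$$
By (3.2) and dyadic summation, its $\mu$-integral satisfies the claimed bound. Both $s_\varepsilon\gamma/x$ and $s_\varepsilon K^5\varepsilon x^{-2}$ are negligible.

By Taylor's formula and Lemma 4.1(3), up to negligible terms,
$$\varepsilon^{-2}\,\mathbb E[F(z_{n+1})-F(z_n)\mid\mathcal F_n]=h'(G)B+\tfrac12h''(G)x^2A.$$
Replacing $G$ by $x^2/2$ costs $Cs_\varepsilon\varepsilon x^{-3}|\Psi|(1+|B|)$, which is negligible by Lemma 4.1(1). By Lemma 4.1(4), the resulting expression is $\frac12\sigma^2f''+bf'+e$ with $\langle e\rangle=0$.

Put $Y=x^{-1}\big(h'Y_B+\frac12h''x^2Y_A\big)$, with $h'$ and $h''$ evaluated at $x^2/2$. By (4.1) and Lemma 4.1(2),
$$e(z_n)=Y(z_n)-Y(z_{n+1})+O\big(\varepsilon s_\varepsilon(q^{-40}x^{-3}+K^5x^{-2})\big).$$
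This error is negligible too.

Now sum over $n<\tau$. The boundary terms are controlled by
$$|F-f|\le C\delta s_\varepsilon\big(q^{-40}\kappa^{-1}+K^2\delta\big),\qquad \varepsilon^2|Y|\le C\delta s_\varepsilon\cdot\delta K^{29},$$
and $\delta s_\varepsilon\le C$ by (3.1). ∎

### 5.2 The resonant zones

In this section $V=V_c$, $A$, $\sigma$ and $\alpha_c$ are those of the original system, and $z=(\theta,\rho)$. Let
$$H=\tfrac12\rho^2+V(\theta),\qquad X=(\rho,-V'),$$
and let $\Phi^t$ be the flow of $X$. Hypothesis [H4] implies that
$$\text{every forward orbit of }\Phi^t\text{ meets the set }\{[A]_c>0\}. \tag{5.1}$$
Otherwise $\theta(t)$ would stay in a component of $\{[A]_c=0\}$. There $V'$ has constant sign and is bounded away from zero. Then $|\rho|\to\infty$, contradicting conservation of $H$.

**Lemma 5.2.** *Fix $N\ge1$. For small $\varepsilon$ and each $c=p/q\in\mathcal R$ there is a smooth function $m\ge0$ such that*
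$$\int m\le C_N,\qquad \int_{|\rho|\le N}\frac{|\nabla m|^2}{1+m}\le C_Nq^4,\qquad \Big|\nu_c(g)-\int gm\Big|\le C_N\sqrt\delta\,\operatorname{Lip}(g)$$
*for all Lipschitz $g$ supported in $|\rho|\le N$.*

*Proof.* Let $\zeta$ be a smooth cutoff that depends only on $H$, equals $1$ for $|\rho|\le N$, and is supported in a band $|\rho|\le N_1$. Let $\zeta_0(\rho)$ be a cutoff that equals $1$ for $|\rho|\le N_1+2$. All estimates are made on a fixed band containing a neighborhood of the support of $\zeta_0$.

*Step 1: increments over $q$ iterates.* For $i\le q$ we have $\theta_{n+i}=\theta_n+ic+O(q\delta)$. Therefore, modulo $1$ in $\theta$,
$$z_{n+q}-z_n=q\delta X(z_n)+\delta\xi_ne_2+O(q^2\varepsilon),\qquad \xi_n=\sum_{i<q}(v_{\omega_{n+i}}-\bar v)(\theta_n+ic,c), \tag{5.2}$$
where $e_1,e_2$ is the standard basis. Given $\mathcal F_n$, the variable $\xi_n$ has mean zero and variance $q[A]_c(\theta_n)$. So the second moment matrix of the increment is $q\varepsilon Q+O(q^3\delta^3)$, where
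$$Q=Q_0+qX\otimes X,\qquad Q_0=[A]_c\,e_2\otimes e_2 .$$

*Step 2: choice of a covariance.* Let $Q_t=(D\Phi^t)^{-1}(Q_0\circ\Phi^t)(D\Phi^t)^{-\top}$. Then $\partial_tQ_t=\mathcal L_XQ_t$, where
$$\mathcal L_X\Sigma=X\cdot\nabla\Sigma-DX\,\Sigma-\Sigma\,DX^\top .$$
Put $\Sigma=\int_0^T(1-t/T)\,Q_t\,dt$. Integration by parts gives
$$Q_0+\mathcal L_X\Sigma=\frac1T\int_0^TQ_t\,dt. \tag{5.3}$$

A covector transported by the flow satisfies $\dot\eta_2=-\eta_1$. If it is nonzero, $\eta_2$ cannot vanish on a time interval. By (5.1) and compactness, there is therefore a $T$ for which $\Sigma$ and (5.3) are positive definite on the band.

As $q\to\infty$, we have $V\to0$ in $C^6$ and $[A]_c-\sigma^2(c)\to0$ in $C^3$. So $T=1$ works uniformly for large $q$, and only finitely many other $c$ lie in $J'$. Thus the lower bounds for $\Sigma$ and (5.3), and the $C^3$ norm of $\Sigma$, are uniform in $c$. The matrix
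$$P=\tfrac12(Q+X\cdot\nabla\Sigma)-DX\,\Sigma$$
satisfies $P+P^\top\ge C^{-1}\mathrm{Id}$ and $\|P\|_{C^1}\le Cq$.

*Step 3: an elliptic equation.* Let $\Gamma(y,z)$ be the Gaussian density in $y$ with mean $z$ and covariance $\delta\Sigma(z)$. We compute in the plane and then periodize in the angle. Define
$$m(y)=\int\zeta_0(z)\Gamma(y,z)\,d\nu_c(z).$$
The first and third assertions follow at once. Also $m\le C/\delta$.

Write $O_*(\lambda)$ for a vector field $j(y)$ with $\int|j|^2\,\Gamma(y,z)^{-1}dy\le C\lambda^2$. In this sense each derivative of $\Gamma$ costs a factor $\delta^{-1/2}$, and each factor $y-z$ gains $\delta^{1/2}$. These bounds persist when $\Gamma$ is centered at a point within $Cq\delta=o(\sqrt\delta)$ of $z$. We have
$$\partial_{z_i}\Gamma=\operatorname{div}_yn_i,\qquad n_i=-\Gamma e_i+\tfrac\delta2(\partial_i\Sigma)\nabla_y\Gamma,$$
and
$$n_i=O_*(1),\qquad \partial_{z_k}n_i=e_i\,\partial_{y_k}\Gamma+O_*(1),\qquad \partial_z^2n_i=O_*(\delta^{-1}).$$

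Apply Taylor's formula with third order remainder at $z=z_n$, and use Step 1. This gives
$$\frac{\mathbb E[\Gamma(y,z_{n+q})-\Gamma(y,z)\mid\mathcal F_n]}{q\varepsilon}=\operatorname{div}_y\Big[-\frac{X(z)}\delta\Gamma+\tfrac12(Q+X\cdot\nabla\Sigma)(z)\nabla_y\Gamma+O_*(q^2)\Big].$$
Next use $X(z)=X(y)-DX(z)(y-z)+O(|y-z|^2)$ and $(y-z)\Gamma=-\delta\Sigma\nabla_y\Gamma$. Replace $P(z)$ by $P(y)$, at the cost $O_*(q)$. The bracket becomes
$$-\delta^{-1}X(y)\Gamma+P(y)\nabla_y\Gamma+O_*(q^2).$$
For $y$ in the band $|\rho|\le N_1$, inserting $\zeta_0$ changes these identities by $O(e^{-1/(C\delta)})$.

Sum over $n<\tau$, take expectations, and multiply by $\varepsilon^2s_\varepsilon(c)/(\delta M)$. The left side telescopes to $2q$ terms. On the band $|\rho|\le N_1$ we obtain
$$\operatorname{div}\big(-\delta^{-1}Xm+P\nabla m+j\big)=e,\qquad \int\frac{|j|^2}m\le Cq^4,\qquad \|e\|_{L^1}\le C\delta^{1-\alpha^*}. \tag{5.4}$$
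The bound on $j$ is the Cauchy–Schwarz inequality applied to the sum that defines it. The bound on $e$ follows from $\delta s_\varepsilon(c)\le C\delta^{1-\alpha^*}$.

*Step 4: the entropy estimate.* Since $\operatorname{div}X=0$, the function $\hat m=1+m$ also solves (5.4). Test the equation with $\zeta^4\log\hat m$. The transport term vanishes because $X\cdot\nabla\zeta=0$. The term with $e$ is $O(\delta^{1-\alpha^*}|\log\delta|)$. Put
$$I=\int\zeta^4\frac{|\nabla\hat m|^2}{\hat m},\qquad I_0=\int\zeta^2\hat m\log^2\hat m .$$
Ellipticity of $P$ gives
$$I\le Cq^2I^{1/2}+C(qI^{1/2}+q^2)I_0^{1/2}+1 .$$
Ladyzhenskaya's inequality $\|g\|_4^4\le C\|g\|_2^2\|g\|_{H^1}^2$, applied to $g=\zeta^2\sqrt{\hat m}$, gives $\int\zeta^8\hat m^2\le C(1+I)$. By Hölder's inequality,
$$I_0\le C\int\zeta^2\hat m^{5/4}\le C(1+I)^{1/4}.$$
Together these imply $I\le Cq^4$. ∎

Take $N=1$ and apply the Cauchy–Schwarz inequality to $\partial_\rho\langle m\rangle$. For $|\rho|\le1$ we obtain
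$$\langle m\rangle(\rho)\le Cq^2,\qquad |\langle m\rangle(\rho)-\langle m\rangle(-\rho)|\le Cq^3|\rho|^{1/2}. \tag{5.5}$$
This will handle large $q$. For a fixed resonance we need an exact symmetry.

**Lemma 5.3.** *Fix $c$, and let $\nu$ be a vague limit of $\nu_c$ along a subsequence. Then $\nu$ has a density that is even in $\rho$. If $\nu\{|\rho-N|<N/10\}=o(N^{1+\alpha_c})$ as $N\to\infty$, then $\nu=0$.*

*Proof.* By Lemma 5.2, $\nu$ has a density $m$ with $\sqrt{1+m}\in H^1_{\rm loc}$. In particular, $m(\theta,\cdot)$ is continuous for almost every $\theta$.

Telescoping a smooth test function over one iterate shows that $\nu$ is invariant under $\theta\mapsto\theta+c$. Telescoping over $q$ iterates and using (5.2) shows that $\nu$ is invariant under $\Phi^t$.

Let $h$ be smooth and constant near $+\infty$. Apply Lemma 4.1(3) to $h(G/\varepsilon)$, noting that $G/\varepsilon=H+o(1)$ on bounded bands. The boundary terms are $O(\delta s_\varepsilon(c))\to0$. Writing $B$ for the limit of $B(\cdot,c)$, we get
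$$\int\Big(h'(H)[B]_c+\tfrac12h''(H)\rho^2[A]_c\Big)d\nu=0. \tag{5.6}$$
Let $H_*=\max V$. If $h'$ is supported in $(H_*,\infty)$, the same argument gives (5.6) on each half $\pm\rho>0$ separately.

*Evenness.* On $\{H>H_*,\ \pm\rho>0\}$, flow invariance gives $m=m_\pm(H)$. With $|\rho|=\sqrt{2(H-V)}$, put
$$\mathcal A(H)=\langle[A]_c|\rho|\rangle,\qquad\mathcal B(H)=\langle[B]_c/|\rho|\rangle.$$
Then (5.6) says that
$$(\mathcal Am_\pm)'=2\mathcal Bm_\pm . \tag{5.7}$$
Hence $m_\pm=k_\pm m_*$, where $m_*=\mathcal A^{-1}\exp\int2\mathcal B/\mathcal A$ and $k_\pm$ are constants.

The limit $m_*(H_*+)$ is finite and positive. Indeed, if $V\not\equiv0$, then $\mathcal A(H_*)>0$ by [H4] at a minimum of $V$, and $\mathcal B$ is integrable near $H_*$. If $V\equiv0$, then $\alpha_c=0$ and $m_*$ is constant.

By Sard's theorem, almost every point of $\{H<H_*\}$ lies on a closed orbit that is symmetric in $\rho$. So $m$ is even there. Choose a typical $\theta$, with $V(\theta)<H_*$ if $V\not\equiv0$. Continuity of $m(\theta,\cdot)$ across $H=H_*$ gives $k_+=k_-$.

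*Vanishing.* By Lemma 4.1(4), $2\mathcal B/\mathcal A=(1+\alpha_c)/(2H)+O(H^{-2})$. So $m_*\asymp|\rho|^{\alpha_c}$ at infinity. The growth assumption then forces $k_\pm=0$, and $\nu$ is carried by the compact set $\{H\le H_*\}$.

Suppose $\nu\ne0$. Use (5.6) with $h'=e^{\Lambda H}$ on that set. Normalize the measures $e^{\Lambda H}\nu$ and let $\Lambda\to\infty$ along a subsequence. We obtain a flow-invariant probability measure $\nu_\infty$ with
$$\nu_\infty(\rho^2[A]_c)=0,\qquad\nu_\infty([B]_c)\le0.$$
By (5.1), every orbit in its support has $\rho=0$ on some time interval, so it is an equilibrium. At equilibria $[B]_c=\frac12[A]_c>0$, by Lemma 4.1(5), whose proof applies equally to the original system, and by [H4]. This is a contradiction. ∎

### 5.3 Summing over the resonances

**Lemma 5.4.** *Let $\varphi=\varphi_\varepsilon\in C^{1,1}(J')$ satisfy $|\varphi^{(i)}|\le C\ell^{-i}$ for $i\le2$. Suppose that $\delta\varphi'(c+\delta\rho)\to0$, locally uniformly in $\rho$, for each fixed rational $c$. If $f'=s_\varepsilon\varphi$, then*
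$$\mathbb E[f(r_\tau)-f(r_0)]-\mu\big(\tfrac12\sigma^2s_\varepsilon\varphi'\big)=o(M).$$

*Proof.* Fix large $q_0$ and $N$. Put $\kappa=N$ for $q\le q_0$ and $\kappa=q^{-12}$ for $q>q_0$. Let $\eta$ be smooth and even, with $\eta=0$ on $[-1,1]$ and $\eta=1$ outside $[-2,2]$. Define
$$f_c'=\hat s\,\varphi\,\chi_c\,\eta(\rho/\kappa).$$

On $U_c^+$ we have $\hat s=\min(|\rho|,1)^{-\alpha_c}s_\varepsilon$. Since $q^{12|\alpha_c|}\le C$, it follows that $\hat s\le Cs_\varepsilon$ on the support of $f_c'$. By (2.2), $|b|\le C|x|^{-1}$ and $|b'|\le Cx^{-2}$, so $|\hat s^{(i)}|\le C\hat s|x|^{-i}$ for $i\le2$. Thus Lemma 5.1 applies to $f_c$.

There are $O(q)$ cells with denominator $q$. The errors in Lemma 5.1 therefore add up to at most
$$CM\big(N^{-1}+q_0^{-1}+K^{-1}\log K\big).$$
Also $f'-\sum f_c'$ is $O(s_\varepsilon)$ and is supported on a set of measure $O(NK^2\delta)$. By (3.1) it tends to zero in $L^1$.

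Since $\frac12\sigma^2\hat s'+b\hat s=0$ and $\sum\chi_c=1$,
$$\sum_c\mu\big(\tfrac12\sigma^2f_c''+bf_c'\big)-\mu\big(\tfrac12\sigma^2s_\varepsilon\varphi'\big)=M\sum_c\nu_c(g_c).$$
Here $g_c$ is supported in $|\rho|\le\max(1,2\kappa)$, where it equals
$$g_c=\frac{\sigma^2}{2s_\varepsilon(c)}\Big[\varphi\,\hat s\,\kappa^{-1}\eta'(\rho/\kappa)+\delta\varphi'\big(\hat s\,\eta(\rho/\kappa)-s_\varepsilon\big)\Big].$$
We have $\hat s/s_\varepsilon(c)=|\rho|^{-\alpha_c}(1+O(K^2\delta|\rho|))$. So we compare $g_c$ with the odd function
$$g_c^0=\tfrac12\sigma^2(c)\varphi(c)|\rho|^{-\alpha_c}\kappa^{-1}\eta'(\rho/\kappa).$$

If $q\le q_0$, then $g_c-g_c^0\to0$ uniformly, and $\nu_c(g_c^0)\to0$ by Lemma 5.3.

If $q>q_0$, then $g_c-g_c^0$ is $O(1)$ for $|\rho|\le2\kappa$ and $O(|\alpha_c|\log q)$ elsewhere. Moreover $\|g_c^0\|_{L^1}\le C$ and $\operatorname{Lip}(g_c^0)\le C\kappa^{-2}$. Lemma 5.2 and (5.5) give
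$$|\nu_c(g_c)|\le C\big(q^3\kappa^{1/2}+q^2\kappa+\sqrt\delta\,\kappa^{-2}+|\alpha_c|\log q\big)\le Cq^{-3},$$
because $\sqrt\delta\le q^{-30}$. These terms add up to $O(1/q_0)$.

Let $\varepsilon\to0$, and then let $N,q_0\to\infty$. ∎

**Lemma 5.5.** *$M$ is bounded as $\varepsilon\to0$.*

*Proof.* Suppose $M\to\infty$ along a subsequence. Call a sequence $r_\varepsilon\in J'$ *remote* if $|r_\varepsilon-c|/\delta\to\infty$ for every fixed rational $c$.

Let $\varphi_0$ be smooth and nondecreasing, zero on $(-\infty,-2]$, constant on $[2,\infty)$, and with $\varphi_0'=1$ on $[-1,1]$. For a remote sequence, Lemma 5.4 applies to
$$\varphi(r)=\varphi_0\big((r-r_\varepsilon)/\ell(r_\varepsilon)\big). \tag{5.8}$$
The corresponding $f$ has bounded oscillation by (3.1). Hence $M(r_\varepsilon)\le C+o(M)=o(M)$.

A diagonal argument now gives, for each fixed $c$,
$$\lim_{N\to\infty}\ \limsup_{\varepsilon\to0}\ M(c+N\delta)/M=0 .$$
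The ratio here is comparable to $N^{-1-\alpha_c}\nu_c\{|\rho-N|\le N/10\}$. By Lemma 5.3, $\nu_c\to0$ vaguely. So $M(r_\varepsilon)=o(M)$ also when $r_\varepsilon=c+O(\delta)$.

Every sequence in $J'$ has a subsequence of one of these two kinds. This contradicts the definition of $M$. ∎

**Lemma 5.6.** *Let $Lf=g$ on $J'$, where $L$ is the operator (1.1) of the original system and $g\in C^1$. Then*
$$\mathbb E\Big[f(r_\tau)-f(r_0)-\varepsilon^2\sum_{n<\tau}g(r_n)\Big]\to0, \tag{5.9}$$
*uniformly over the orbits and stopping times of Section 3.2.*

*Proof.* Solve $\frac12\sigma^2s_\varepsilon\varphi_\varepsilon'=g$ and $f_\varepsilon'=s_\varepsilon\varphi_\varepsilon$, with the same values at one point as $\varphi$ and $f$. By (3.1), $\varphi_\varepsilon\to\varphi$ and $f_\varepsilon\to f$ uniformly. Also $|\varphi_\varepsilon'|\le C\ell^{-\alpha^*}$ and $|\varphi_\varepsilon''|\le C\ell^{-1-\alpha^*}$. Lemmas 5.4 and 5.5 give (5.9). The convergence is uniform because the sequence in Section 3.2 was arbitrary. ∎

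### 5.4 From the local problem to the global one: proof of Theorem 2.1

Let $\mathcal D$ consist of the functions $f$ with $Lf\in C^1$ for which $\varphi$ in (1.1) has compact support in $\mathbb R\setminus\mathcal S$.

Every compact interval $I$ disjoint from $\mathcal S$ carries a *ramp*, meaning a nondecreasing $f\in\mathcal D$ that rises from $0$ to $1$ within $I$. To construct one, let $g$ be a positive bump on the first third of $I$ and a negative bump on the last third. Choose their sizes so that $\varphi=1$ on the middle third and $\varphi=0$ off $I$. Then rescale $f$.

A random orbit restarted at a stopping time and conditioned on its past is again a random orbit. So uniform estimates also hold conditionally.

*Step 1: (5.9) holds uniformly for each $f\in\mathcal D$ and all stopping times $\tau\le T\varepsilon^{-2}$.* By linearity we may assume that $\varphi$ is supported in the interior of an interval $J_0$, where $J_0\subset\operatorname{int}J$ and $J\cap\mathcal S=\emptyset$. Only the excursions that begin on entering $J_0$ and end on leaving $J$ contribute. By Lemma 5.6, each contributes $o(1)$ conditionally.

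Apply Lemma 5.6 to ramps in the two components of $J\setminus J_0$. It shows that, for some $t_0>0$, each excursion lasts at least $t_0\varepsilon^{-2}$ iterates with conditional probability at least $\frac12$. So the expected number of excursions is bounded.

*Step 2: tightness.* Let $f$ be a ramp on $I$. By Step 1, the probability of crossing $I$ within $t\varepsilon^{-2}$ iterates of a stopping time is at most $t\|Lf\|_\infty+o(1)$.

By Lemma A.1(4) and the Cauchy–Schwarz inequality, the intervals $I+n$ of that lemma carry ramps $f_n$ with $\|Lf_n\|_\infty\le C$. The average of $N$ consecutive ones has $\|Lf\|_\infty\le C/N$. So the probability of moving a distance $N+2$ by time $T\varepsilon^{-2}$ is at most $CT/N+o(1)$.

Inside a compact set, any displacement of a given size crosses one of finitely many fixed intervals disjoint from $\mathcal S$. Hence increments over vanishing rescaled times after stopping times tend to zero in probability. These two facts give tightness by Aldous's criterion [Al].

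The jumps are $O(\varepsilon)$, so every limit $R$ is continuous. By Step 1,
$$f(R_t)-\int_0^tLf(R_{t'})\,dt'\quad\text{is a martingale for every }f\in\mathcal D. \tag{5.10}$$

*Step 3: identification off $\mathcal S$.* Stop $R$ when it leaves a compact interval $J$ disjoint from $\mathcal S$. Some element of $\mathcal D$ equals $S$ on $J$, so $Y=S(R)$ is a continuous martingale. Write $[Y]$ for its quadratic variation.

Another element $f\in\mathcal D$ has $Lf=1$ on $J$. There $(f\circ S^{-1})''=2(\sigma s)^{-2}\circ S^{-1}$. The Itô–Tanaka formula [RY] and (5.10) give
$$t=\int_0^t(\sigma s)^{-2}(R)\,d[Y]$$
up to the exit time. By the Dambis–Dubins–Schwarz theorem [RY], $Y_t=W_{[Y]_t}$ for a Brownian motion $W$. This is (1.2). Exhausting the component of $R_0$ determines the law of $R$ until it reaches $\mathcal S$.

*Step 4: barriers and traps.* At a barrier $S$ is infinite, by Lemma A.1(3). A time-changed Brownian motion cannot converge to $+\infty$ or to $-\infty$. So barriers are not reached.

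Let $c$ be a trap, and let $(c,c+3y]$ be disjoint from $\mathcal S$. Fix $\eta>0$. Since $1/s$ is not integrable near $c$, there is a bump $0\le g\le\eta$ in $(c,c+y)$ that raises $\varphi$ from $0$ to $1$. Return $\varphi$ to $0$ by a negative bump in $(c+2y,c+3y)$. The resulting $f\in\mathcal D$ satisfies
$$f\ge0,\qquad f(c)=0,\qquad Lf\le\eta,\qquad f(c+2y)\ge S(c+2y)-S(c+y).$$
By (5.10), the probability of passing from $c$ to $c+2y$ within time $T$ is $O(\eta T)$. As $\eta$ is arbitrary, this probability is zero. The same holds to the left of $c$, and $y$ is arbitrarily small. So $c$ is absorbing, and the limit is unique. ∎

## 6. Common periodic orbits

### 6.1 The area-preserving case: proof of Theorem 2.2

Let $\mathsf T(\theta,r)=(\theta+r,r)$. Then
$$\mathsf T^{-1}f_\omega=\mathrm{id}+\varepsilon(u_\omega-v_\omega,\,v_\omega)+o(\varepsilon), \tag{6.1}$$
so area preservation gives $D=0$.

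Write $r'$ for the second component of $f_\omega$. Exactness gives $\iint(h(r')-h(r))\,d\theta\,dr=0$ whenever $h'\in C_c^\infty$. Expanding in $\varepsilon$ gives $\langle v_\omega\rangle=0$ and $\langle w_\omega\rangle=\frac12\partial_r\langle v_\omega^2\rangle$. Hence [H0] holds, $b=\frac12(\sigma^2)'$, and $Lf=\frac12(\sigma^2f')'$.

The set $\mathcal N$ where [H4] fails has bounded denominators. Steps 1 and 2 of Section 5.4 apply with $\mathcal N$ in place of $\mathcal S$. They give tightness, and they give (5.10) whenever $f'\in C_c^\infty(\mathbb R\setminus\mathcal N)$.

By approximation in total variation, it suffices to treat bounded initial densities $\mathsf p_0$. We allow $\mathsf p_0$ to depend on $\varepsilon$, with a uniform bound and convergent $r$-marginals. The densities $\mathsf p_{n+1}=\mathbb E\,\mathsf p_n\circ f_\omega^{-1}$ obey the same bound, and
$$\sum_n\mathbb E\|\mathsf p_n\circ f_\omega^{-1}-\mathsf p_{n+1}\|_2^2=\sum_n\big(\|\mathsf p_n\|_2^2-\|\mathsf p_{n+1}\|_2^2\big)\le C. \tag{6.2}$$
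Let $\mathsf p$ be a weak-$*$ limit of $\mathsf p_{\lfloor t/\varepsilon^2\rfloor}$, along a subsequence on which the process converges to some $R$. It is $\mathsf T$-invariant, hence independent of $\theta$. It is the density of $R_t$.

For $g(t,r)\in C_c^\infty$ put $h_{n,\omega}=\big((v_\omega-\bar v)\,g(\varepsilon^2n,\cdot)\big)\circ\mathsf T^{-1}$. This function has mean zero in $\omega$. By (6.1),
$$\mathbb E\int(\mathsf p_n\circ f_\omega^{-1}-\mathsf p_{n+1})\,h_{n,\omega}=\varepsilon\int\mathsf p_n\big(A\,\partial_rg+O(|g|)\big)+o(\varepsilon).$$
Multiply by $\varepsilon$, sum over $n\le T\varepsilon^{-2}$, and use (6.2). In the limit,
$$\Big|\iint\mathsf p\,\sigma^2\partial_rg\Big|\le C_T\|g\|_2 .$$
Thus $\partial_r\mathsf p\in L^2((0,T)\times\mathbb R)$, and (5.10) gives
$$\int f\,\mathsf p(t)-\int f\,\mathsf p(0)=-\tfrac12\int_0^t\!\!\int\sigma^2f'\,\partial_r\mathsf p .$$

Approximating $f'$ in $L^2$, within a fixed compact set, removes the restriction that $f'$ vanish near $\mathcal N$. So $\mathsf p$ is the unique solution in $L^2_tH^1_r$ of $\partial_t\mathsf p=L\mathsf p$ with the given initial value. This identifies the law of $R_t$.

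Finally, weight the law of the orbit by a bounded positive function of its past and restart it. The new initial density is again uniformly bounded. Applying the argument to it identifies all finite-dimensional distributions. ∎

### 6.2 A counterexample: proof of Proposition 2.3

Take $\omega=\pm1$ with equal probability, $v_\omega=\bar v(\theta)+\omega\tilde v(\theta)$, $u_\omega=u(\theta)$, $w=0$, and no remainders. Choose smooth functions such that:

- $\bar v=\tilde v=-\theta$ and $u=-3\theta$ for $|\theta|\le\frac1{10}$;
- $\bar v$ is odd and vanishes only at $0$ and $\frac12$;
- $\langle\tilde v\rangle=0$, $\tilde v(\frac12)\ne0$, and $\langle\bar v(u-\bar v)\rangle=0$.

The last equality means that $\alpha_0=0$. On a small interval $J$ around $0$, all other rationals are regular and satisfy [H4].

For $|\theta|\le\frac1{10}$, the form $\mathcal Q=r^2-3\varepsilon\theta r+\varepsilon\theta^2$ satisfies
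$$\mathbb E\,\mathcal Q\circ f_\omega=(1-2\varepsilon)\mathcal Q+\varepsilon^2\theta^2\le\mathcal Q,\qquad \mathcal Q=(1+o(1))\,\varepsilon(\theta^2+\rho^2).$$
Let $\Delta=\{\theta^2+\rho^2\le10^{-3}\}$. By the maximal inequality for supermartingales, an orbit that enters $\Delta$ stays in $|r|\le\delta$ forever with probability at least $\frac12$.

Suppose that the conclusion of Theorem 2.1 holds with $R_0\in\operatorname{int}J$. The diffusion $R$ does not stay at $0$. So the probability of entering $\Delta$ by time $\varepsilon^{-2}$ tends to zero. Let $\tau$ be the minimum of $\lfloor\varepsilon^{-2}\rfloor$, the exit time from $J$, and the entrance time to $\Delta$.

Now $\nu_0$ gives no mass to $\Delta$, and (5.1) fails only at the origin. Lemma 5.2 therefore remains valid. To see this, let $\zeta$ vanish near the origin and modify $\Sigma$ there to be positive definite. On the half-size disc, $m$ and $\nabla m$ are exponentially small.

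In Lemma 5.3, equation (5.7) also holds on the closed orbits in $\{H<H_*\}$, with $\mathcal A$ and $\mathcal B$ integrated over $\{V<H\}$. Since $m=0$ on $\Delta$, we get $m=0$ on $\{H<H_*\}$. Continuity then gives $k_\pm=0$. So $\nu_0\to0$ vaguely, and Lemmas 5.4 and 5.5 remain valid.

Apply them to (5.8) with $r_\varepsilon=N_\varepsilon\delta$, where $N_\varepsilon\to\infty$ so slowly that $\mu(s_\varepsilon\varphi')\to0$. Let $\tau_J$ be the exit time of $R$ from $J$. We obtain
$$\mathbb E\big(S(R_{1\wedge\tau_J})-S(0)\big)^+=\mathbb E\big(S(R_0)-S(0)\big)^+ .$$
This is false, because the martingale $S(R)$ crosses the level $S(0)$ with positive probability. ∎

## Appendix A. The scale density

**Lemma A.1.**

1. *The function $\beta$ is bounded on $J$, by a constant that depends on $J$ only through its length.*
2. *The estimates (3.1) hold on every compact interval disjoint from $\mathcal S$.*
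3. *On either side of a barrier $s$ is not integrable. On either side of a trap $1/s$ is not integrable.*
4. *There is an interval $I\subset(0,1)$ whose translates $I+n$ avoid $\mathcal S$, satisfy [H4], and have $\int_{I+n}s\cdot\int_{I+n}s^{-1}\le C$.*

*Proof.* The functions $h_k=-2\bar v_kD_{-k}/\sigma^2$ have $C^1$ norm $O(|k|^{-120})$. Subtract from $h_k/(1-e^{2\pi ikr})$ its polar parts at the points of $\mathbb Z/k$ within distance $1$ of $J$. The result is $O(|k|^{-119})$ on $J$. Summing over $k$ proves 1. The same bounds show that the truncated $\beta$ converge uniformly, and that the truncated $(\alpha_c)$ converge in $\ell^1$.

Each point outside $\mathcal S$ has a neighborhood in which $\sum|\alpha_c|\le\alpha^*<1$, for the original system and for all large $K$. On a smaller neighborhood, the weighted inequality of arithmetic and geometric means gives
$$s_\varepsilon^{\pm1}\le C+C\sum_c\lambda_c\max(|r-c|,\delta)^{-\alpha^*},\qquad\lambda_c=|\alpha_c|/\alpha^* .$$
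So $s_\varepsilon^{\pm1}\le C\ell^{-\alpha^*}$, and these functions are bounded in some $L^p$ with $p>1$. Since $\log s_\varepsilon\to\log s$ in $L^1$, they converge in $L^1$. Logarithmic differentiation gives the bound on $s_\varepsilon'$. This proves 2.

If $I$ is a short interval around an irrational number, all nearby denominators are large. The estimates above are then uniform over the translates $I+n$. This proves 4.

For 3, write $s=|r-c|^{-\alpha_c}e^{\psi}$. For $c'=p'/q'\ne c$, the mean of $|\log|r-c'||$ over $[c+t,c+2t]$ is at most
$$C(1+|\log|c-c'||)\le C(1+\log qq').$$
So the mean of $|\psi|$ over these intervals is bounded. By Jensen's inequality, the means of $e^{\pm\psi}$ are bounded below. Summing over dyadic $t$ gives the claim to the right of $c$, and the left side is symmetric. ∎

## Appendix B. Remainders depending on future symbols

In a skew product the remainders may depend on the whole sequence $\omega$. Suppose that, after division by $\varepsilon^{1+a}$ and $\varepsilon^{2+a}$, they are uniformly Lipschitz in $z$. Suppose also that they change by $O(\lambda^j)$, for some $\lambda<1$, when the symbols $\omega_i$ with $i\ge j$ are changed.

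Let $\hat z_n$ be the $n$-th iterate computed with all $\omega_i$, $i\ge n$, replaced by a fixed symbol. In the norm $|\theta|+t|r|/\varepsilon$, each map has Lipschitz constant at most $1+Ct+C\varepsilon/t$. For small fixed $t$ and small $\varepsilon$, this is at most $\lambda^{-1/2}$.

Summing a geometric series gives $\hat\theta_n-\theta_n=O(\varepsilon^{1+a})$ and $\hat r_n-r_n=O(\varepsilon^{2+a})$, uniformly in $n$. So $(\hat z_n)$ is a random orbit, and Theorem 2.1 holds for $(z_n)$.

## References

[A] V. I. Arnold, Instability of dynamical systems with several degrees of freedom, *Soviet Math. Dokl.* 5 (1964).

[Al] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978).

[BR] V. I. Bogachev, M. Röckner, Regularity of invariant measures on finite and infinite dimensional spaces and applications, *J. Funct. Anal.* 133 (1995).

[CGK] O. Castejón, M. Guardia, V. Kaloshin, Random iteration of cylinder maps and diffusive behavior away from resonances, arXiv:1705.09571.

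[Ch] B. V. Chirikov, A universal instability of many-dimensional oscillator systems, *Phys. Rep.* 52 (1979).

[CK] O. Castejón, V. Kaloshin, Random iteration of maps on a cylinder and diffusive behavior, arXiv:1501.03319.

[CM] J. Clark, C. Maes, Diffusive behavior for randomly kicked Newtonian particles in a spatially periodic medium, arXiv:0910.0984.

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[DLT] D. A. Dunnett, E. W. Laing, J. B. Taylor, *J. Math. Phys.* 9 (1968), 1819.

[FW] M. I. Freidlin, A. D. Wentzell, Diffusion approximation for noise-induced evolution of first integrals in multifrequency systems, arXiv:2006.16286.

[GKMR] M. Guardia, V. Kaloshin, P. Martín, P. Roldan, Stochastic behavior along mean motion resonances in the restricted planar 3-body problem, arXiv:2603.19894.

[KZZ] V. Kaloshin, J. Zhang, K. Zhang, Normally hyperbolic invariant laminations and diffusive behaviour for the generalized Arnold example away from resonances, preprint (2015).

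[PSV] G. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems, *Duke Turbulence Conference* (1977).

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, Springer, Chapters V and VI.

[V] C. Villani, Hypocoercivity, *Mem. Amer. Math. Soc.* 202 (2009).
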